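\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\RH}{\operatorname{RH}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}_0}
\newcommand{\rl}{\mathrm{l}}
\newcommand{\rr}{\mathrm{r}}
\newcommand{\rs}{\mathrm{s}}

\begin{document}

\title[A short proof for the combustion piston problem]
{A short proof of global well-posedness for the piston problem in combustion Euler flows}
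\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu and Kuang proved that the shock driven by a piston into a combustible gas with an ignition temperature is stable under small $BV\cap L^1$ perturbations. An entropy solution exists for all time, it is the unique limit of fractional-step front tracking approximations, and it depends Lipschitz continuously on the data in $L^1$. We give a short proof which takes for granted only the classical theory of the Riemann problem. In the mass coordinate, one pointwise inequality for the reaction rate controls both the variation of the heat release and its dependence on the data. Riemann problems are solved only at the reaction times, so no interaction threshold or generation order is needed. The stability functional is built on an exact linearization of the equations. A single comparison estimate then yields convergence, stability and uniqueness of the limit.
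\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

The Zeldovich--von Neumann--D\"oring model of a one-dimensional reacting gas is the system
\begin{equation}\label{eq:euler}
\partial_tE(U)+\partial_xF(U)=G(U),\qquad U=(\rho,u,p,Y),
\end{equation}
for the density, velocity, pressure and mass fraction of reactant, where
\[
E=\rho\,\big(1,\,u,\,e+\tfrac12u^2,\,Y\big),\qquad F=uE+(0,p,pu,0),\qquad G=\rho Y\phi(T)\,(0,0,\qq,-1).
\]
The gas is polytropic with exponent $\gamma>1$. Thus $e=c_{\rm v}T=p/((\gamma-1)\rho)$, and the entropy is $S=c_{\rm v}\log(p\rho^{-\gamma})$ up to a constant. The binding energy $\qq$ is positive. The reaction is switched on at an ignition temperature $T_{\rm i}>0$:
\[
\phi(T)=T^{\vartheta}{\rm e}^{-\mathfrak R/T}\ \ \text{for }T>T_{\rm i},\qquad \phi(T)=0\ \ \text{for }T\le T_{\rm i}\qquad(\vartheta\ge0,\ \mathfrak R>0).
\]
The gas lies to the right of a piston with path $\chi_\pp(t)=\int_0^tu_\pp\,d\tau$, and we prescribe
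\begin{equation}\label{eq:data}
U(0,x)=U_0(x)\quad(x>0),\qquad u(t,\chi_\pp(t)+)=u_\pp(t)\quad(t>0).
\end{equation}
We refer to \eqref{eq:euler}--\eqref{eq:data} as (\emph{IBVP}), and write $U^{\rm E}=(\rho,u,p)$. In $L^1(\R)$ norms, $U$ is extended by zero to the left of the piston.

\begin{definition}[Entropy solution]
A function $U\in BV_{\rm loc}$ on $\{t>0,\ x>\chi_\pp(t)\}$ is an entropy solution of (\emph{IBVP}) if its traces satisfy \eqref{eq:data}, and if \eqref{eq:euler} and $\partial_t(\rho S)+\partial_x(\rho uS)\ge\qq\rho Y\phi(T)/T$ hold in the sense of distributions.
\end{definition}

A piston of constant speed $\bar u_\pp>0$, entering the state $\bar U_\rr=(\bar\rho_\rr,0,\bar p_\rr,0)$, drives a single Lax shock of speed $\bar s_{\rm b}$; see \cite{CF}. The state behind it is $\bar U_\rl=(\bar\rho_\rl,\bar u_\pp,\bar p_\rl,0)$, with $\bar\rho_\rl>\bar\rho_\rr$ and $\bar T_\rl>\bar T_\rr$. This is the \emph{background solution}. We perturb it by data such that
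\begin{itemize}
\item[(A1)] $U_0-\bar U_\rr\in(BV\cap L^1)(\R_+)$, $\inf\rho_0>0$ and $0\le Y_0\le1$;
\item[(A2)] $u_\pp-\bar u_\pp\in(BV\cap L^1)(\R_+)$.
\end{itemize}
There are three regimes, each with its own measure $\|Y\|_*$ of the reactant:
\begin{itemize}
\item[(C1)] $\bar T_\rl<T_{\rm i}$, and $\|Y\|_*=0$;
\item[(C2)] $\bar T_\rr>T_{\rm i}$, and $\|Y\|_*=\TV(Y)$;
\item[(C3)] $\bar T_\rl>T_{\rm i}>\bar T_\rr$, and $\|Y\|_*=\TV(Y)+\bar u_\pp^{-1}\|Y\|_{L^1}$.
\end{itemize}
Put $\|f\|_{BV(I)}=\sup_I|f|+\TV(f;I)$. The \emph{size} of a profile whose strong shock lies at $\chi_\rs\ge\chi_\pp$ is
\begin{equation}\label{eq:size}
\cN(U)=\|U^{\rm E}-\bar U^{\rm E}_\rl\|_{BV(\chi_\pp,\chi_\rs)}+\|U^{\rm E}-\bar U^{\rm E}_\rr\|_{BV(\chi_\rs,\infty)}+\|Y\|_* .
\end{equation}

Front tracking has many variants, so we describe its output by properties common to them. Throughout, $[f]$ is the right value minus the left value at a front, and $a_+=\max\{a,0\}$.

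\begin{definition}[Front tracking approximations]\label{def:ft}
Let $U^h$, $h\to0$, be defined to the right of polygonal paths $\chi^h_\pp$ with $\chi_\pp^h(0)=0$. They are \emph{fractional-step front tracking approximations of size} $\epsilon_1$ if the following hold on each bounded time interval, for small $h$.
\begin{itemize}
\item[(a)] Between the times $t_n=nh$, $U^h$ is piecewise constant with finitely many polygonal fronts. For $n\ge1$, $E(U^h(t_n+))=E(U^h(t_n-))+hG(U^h(t_n-))$.
\item[(b)] $U^h=\bar U_\rr$ for large $x$, $0\le Y^h\le1$ and $\cN(U^h(t))\le\epsilon_1$. All speeds, as well as $\|Y^h(t)\|_{L^1}+\TV(Y^h(t))$, are bounded uniformly in $h$.
\item[(c)] $U^h(0)-U_0\to0$ in $L^1$, and the following quantity tends to zero in $L^1(dt)$:
\begin{equation}\label{eq:resE}
|\dot\chi^h_\pp-u_\pp|+|u^h(t,\chi^h_\pp+)-u_\pp|+\sum_{\rm fronts}\Big(\big|[F(U^h)]-\dot x\,[E(U^h)]\big|+[u^h]_+^2\Big).
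\end{equation}
\end{itemize}
\end{definition}

Condition (c) holds whenever the errors in the data and in the speeds, the largest rarefaction front and the total size of the non-physical fronts all tend to zero. We prove the following theorem of Hu and Kuang \cite[Theorem 1.1]{HK}.

\begin{theorem}\label{thm:main}
In each of the regimes {\rm(C1)--(C3)} there are $\epsilon_0,\epsilon_1,C_0>0$, depending only on the background solution and the constants in \eqref{eq:euler}, with the following property. Let {\rm(A1)--(A2)} hold, and let
\begin{equation}\label{eq:small}
\TV(U_0^{\rm E})+\TV(u_\pp)+\|Y_0\|_*<\epsilon\le\epsilon_0 .
\end{equation}
\begin{itemize}
\item[(i)] (IBVP) has a global entropy solution $U$ containing a strong shock $x=\chi_\rs(t)$. This curve is Lipschitz, $\chi_\rs(0)=0$, $\chi_\rs(t)>\chi_\pp(t)$ for $t>0$, and
\begin{equation}\label{eq:bound}
\sup_{t\ge0}\cN(U(t))+\|\dot\chi_\rs-\bar s_{\rm b}\|_{BV(\R_+)}\le C_0\epsilon .
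\end{equation}
\item[(ii)] Fractional-step front tracking approximations of size $\epsilon_1$ exist. Every such family converges to $U$ in $L^1(\R)$, uniformly on bounded time intervals.
\item[(iii)] Let $\hat U$ be the solution obtained in this way from data $(\hat U_0,\hat u_\pp)$ satisfying the same hypotheses. Then, for $t>\tau\ge0$,
\begin{equation}\label{eq:stab}
\|U(t)-\hat U(t)\|_{L^1(\R)}\le L\Big(\|U(\tau)-\hat U(\tau)\|_{L^1(\R)}+\|u_\pp-\hat u_\pp\|_{L^1(\tau,t)}\Big).
\end{equation}
Under {\rm(C2)} and {\rm(C3)}, $L$ has the same dependence as $C_0$. Under {\rm(C1)} it depends also on $\TV(Y_0)$.
\end{itemize}
\end{theorem}

\begin{remark}
Part (ii) applies to every algorithm whose output satisfies Definition \ref{def:ft}, so it identifies our solution with that of \cite{HK}. As in the proof given there, uniqueness and stability concern limits of front tracking approximations. Uniqueness among all $BV_{\rm loc}$ entropy solutions is not asserted. Under (C2) and (C3), our $L$ is independent of $\|Y_0\|_{L^1}$ and $\|\hat Y_0\|_{L^1}$, which is slightly more than is stated in \cite{HK}.
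\end{remark}

\begin{remark}
Under (C1) the reactant is only transported and $\TV(Y_0)$ is unrestricted. This forces two adjustments to the wording of \cite{HK}. First, $Y$ must be omitted from \eqref{eq:bound}. Second, $L$ cannot be bounded in terms of $\|Y_0\|_{L^1}$ alone.

To see the latter, take $U_0^{\rm E}=\bar U_\rr^{\rm E}$, and let $Y_0$ be the indicator of $n$ separated intervals in $[1,2]$ of total length $\frac12$. Compare the piston speeds $\bar u_\pp$ and $\bar u_\pp+\eta\mathbf 1_{[0,t]}$, with $t$ large and fixed. Up to time $t$ both flows consist of one shock, and at time $t$ each of the $2n$ jumps of $Y$ is displaced by at least $\eta t/2$. Letting $\eta\to0$ gives $L\ge n$.
\end{remark}

Global $BV$ solutions with a piston-driven shock in an inert gas were constructed by Wang \cite{Wang} and Ding \cite{Ding}. For reaction rates bounded away from zero, Chen and Wagner \cite{CW} solved the Cauchy problem by fractional steps, Hu \cite{Hu} proved its $L^1$-stability, and Kuang and Zhao \cite{KZ} treated the piston problem. Piecewise $C^1$ detonations, for a different equation of state, were recently studied by Zhang and Yu \cite{ZY}.

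The closest work is \cite{HK} itself. Its proof is carried out in Eulerian coordinates, with $Y$ as an additional wave family. It needs a second Glimm functional and a velocity comparison along quasi-characteristics to deal with two different pistons. It also needs commutation, tangent and additivity estimates to compare two time steps. We keep from \cite{HK} the fractional step, and the choice of weights that balance the reflections at the piston and at the shock. We use none of its lemmas.

We work in the mass coordinate, where the piston is fixed and $Y$ solves an ordinary differential equation. Three further observations shorten the argument.

First, the reaction is handled by the pointwise inequality of Lemma \ref{lem:react}. Applied to neighbouring states, it shows that the variation of the source is integrable in time. Applied to two solutions, it bounds the difference of their sources.

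Second, between reaction times we use only the simplified Riemann solver of \cite{BJ,Bressan}, and we postpone all reflections. Each error then lasts for a time at most $h$, and the Glimm functional \cite{Glimm} bounds the sum of the errors. Neglecting interactions within a step is in the spirit of LeVeque \cite{LeVeque}, and non-physical fronts are also re-solved at each time step in \cite{ACM}.

Third, the conserved quantities and fluxes are quadratic in $(1/\rho,u,p)$, so they have an exact linearization of Roe's type \cite{Roe}. We combine the characteristic flux identity of J.~Hu and LeFloch \cite{HL,LeFloch} with the explicit weights of Bressan, Liu and Yang \cite{BLY}. The three zones of weights come from Lewicka and Trivisa \cite{LT} and from \cite{HK}, but we need no wave decomposition between the two strong shocks. The resulting estimate tolerates small $BV$ perturbations of the solutions, as in Amadori and Guerra \cite{AG}. We can therefore spread each reaction step over time and compare different time steps directly.

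Section 2 collects the local facts, and Section 3 defines the approximate solutions. Parts (i), (iii) and (ii) of the theorem are proved in Sections 4, 5 and 6, respectively.

\section{The system in the mass coordinate}

The letters $C$ and $c_0$, and the symbol $O(\cdot)$, refer to positive constants with the same dependence as $C_0$. In terms $O(h)$ the constant may depend also on bounds for the front speeds and for $\|Y\|_{L^1}+\TV(Y)$. The parameters below are fixed in the following order: $\ell_0,\dots,\ell_3$; then $M$ large; then $K$ and $\kappa$ large; then $\delta$ small; then $\epsilon$ small. A constant that is absorbed by the choice of a parameter does not depend on that parameter or on later ones.

\subsection{Change of variables}

Put $v=1/\rho$, $w=(v,u,p)$, $z=(w,Y)$ and $\omega=Y\phi(T)$. The mass coordinate $m>0$ is defined by
\[
x=X(t,m)=\chi_\pp(t)+\int_0^mv(t,m')\,dm'.
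\]
With $\cE(w)=\big(v,\,u,\,\frac{pv}{\gamma-1}+\frac{u^2}2\big)$ and $\cF(w)=(-u,p,pu)$, the problem becomes
\begin{equation}\label{eq:lag}
\begin{gathered}
\partial_t\cE(w)+\partial_m\cF(w)=(0,0,\qq\omega),\qquad \partial_tY=-\omega,\\
\partial_tS\ge\qq\omega/T,\qquad u(t,0+)=u_\pp(t).
\end{gathered}
\end{equation}
A bounded $BV_{\rm loc}$ solution of \eqref{eq:lag} with $v$ and $p$ bounded away from zero gives an entropy solution of (\emph{IBVP}), as in \cite{Wagner}. Indeed, the first equation and the boundary condition give $\partial_tX=u$. Testing with $\zeta(t,X(t,m))$ therefore turns a relation $\partial_ta+\partial_mf\ge b$ into $\partial_t(\rho a)+\partial_x(\rho ua+f)\ge\rho b$, and likewise for equalities.

Let $\bar w_\rl,\bar w_\rr$ be the background states, and let $B_\rl,B_\rr$ be the closed balls of radius $\delta$ around them. The background shock now has speed $\bar s=\bar\rho_\rr\bar s_{\rm b}$. Let $\cD_\delta$ be the set of profiles with $z-(\bar w_\rr,0)\in(BV\cap L^1)(\R_+)$, $0\le Y\le1$ and
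\[
\|w-\bar w_\rl\|_{BV(0,\sigma)}+\|w-\bar w_\rr\|_{BV(\sigma,\infty)}+\|Y\|_*\le\delta
\]
for some $\sigma\ge0$, the position of the strong shock. The left side is comparable to $\cN(U)$. An integrable function on $\R_+$ is bounded by its variation. Hence \eqref{eq:small} gives $z_0\in\cD_{C\epsilon}$, with $\sigma=0$, and $\|u_\pp-\bar u_\pp\|_{BV}\le2\epsilon$.

\begin{lemma}\label{lem:metric}
Let $z,\hat z\in\cD_\delta$ correspond to Eulerian profiles $U,\hat U$ with pistons at $\chi_\pp,\hat\chi_\pp$. Then each of the quantities $\|U-\hat U\|_{L^1(\R)}$ and $\|z-\hat z\|_{L^1}+|\chi_\pp-\hat\chi_\pp|$ is at most $C(1+\TV(Y))$ times the other.
\end{lemma}

\begin{proof}
Let $\Delta=\sup_m|X-\hat X|$. Clearly $|\chi_\pp-\hat\chi_\pp|\le\Delta\le|\chi_\pp-\hat\chi_\pp|+\|v-\hat v\|_{L^1}$. The identity $\int_{-\infty}^{X(m)}\rho=m=\int_{-\infty}^{\hat X(m)}\hat\rho$ gives also $\Delta\le C\|\rho-\hat\rho\|_{L^1(\R)}$. So both quantities control $\Delta$.

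Now $\|z-\hat z\|_{L^1}$ is comparable to $\int_0^\infty|U(X)-\hat U(\hat X)|\,dm$. Up to an error $O(\Delta)$ from $x<\hat\chi_\pp$, $\|U-\hat U\|_{L^1(\R)}$ is comparable to $\int_0^\infty|U(\hat X)-\hat U(\hat X)|\,dm$. By Fubini's theorem these two integrals differ by at most
\[
\int_0^\infty\TV\big(U;[X-\Delta,X+\Delta]\big)\,dm\le C\Delta\,(1+\TV(Y)).\qedhere
\]
\end{proof}

\subsection{Elementary wave curves}

With $c=\sqrt{\gamma p/v}$, set
\[
(\lambda_1,\lambda_2,\lambda_3)=(-c,0,c),\qquad r_1=(1/c,1,-c),\quad r_2=(1,0,0),\quad r_3=(-1/c,1,c),
\]
and $R_i=D\cE\,r_i$. Then $D\cF\,r_i=\lambda_iR_i$, and $\nabla\lambda_k\cdot r_k>0$ for $k=1,3$. The Lax inequalities for the background shock read $c(\bar w_\rr)<\bar s<c(\bar w_\rl)$.

For two states $a,b$, define $q_i=q_i(a,b)$ by
\begin{equation}\label{eq:q}
b-a=\sum_iq_i\,r_i\big(\tfrac{a+b}2\big).
\end{equation}
Note that $q_1+q_3$ is the difference of the velocities. Since $\cE$ and $\cF$ are quadratic polynomials, the midpoint rule is exact for their differences. Thus, for every $s$,
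\begin{equation}\label{eq:roe}
\RH(a,b,s):=\cF(b)-\cF(a)-s\big(\cE(b)-\cE(a)\big)=\sum_i(\lambda_i-s)\,q_iR_i ,
\end{equation}
with $\lambda_i$ and $R_i$ evaluated at $(a+b)/2$. In particular, a shock or contact of family $k$ has $b-a=\alpha r_k$ and speed $\lambda_k$, both taken at the midpoint.

We use the following classical facts \cite{Lax}, \cite[Chapter 5]{Bressan}. Near each background state there are wave curves $\Psi_k(\alpha)a$, of class $C^2$ in $(\alpha,a)$, with $\Psi_k(0)a=a$ and tangent $r_k(a)$ at $\alpha=0$. The \emph{strength} $\alpha$ is $[u]$ for $k=1,3$, and $[v]$ for the contacts, $k=2$. For $k=1,3$, negative $\alpha$ gives a shock satisfying the entropy inequality. Positive $\alpha$ gives a rarefaction, which follows the integral curve of $r_k$ and keeps $S$ constant. The equation $b=\Psi_3(\alpha_3)\Psi_2(\alpha_2)\Psi_1(\alpha_1)a$ defines a $C^2$ map $\boldsymbol\alpha(a,b)$ which vanishes for $a=b$. Taylor's formula gives
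\begin{gather}
|\Psi_k(\alpha)\Psi_j(\alpha')a-\Psi_j(\alpha')\Psi_k(\alpha)a|+|\Psi_k(\alpha)\Psi_k(\alpha')a-\Psi_k(\alpha+\alpha')a|\le C|\alpha\alpha'|,\label{eq:comm}\\
|\Psi_k(\alpha)a-\Psi_k(\alpha)b|\le(1+C|\alpha|)\,|a-b|,\label{eq:cross}\\
|\boldsymbol\alpha(a+x,b+y)-\boldsymbol\alpha(a,b)|\le C\big(|y-x|+|x|\,|b-a|\big).\label{eq:kick}
\end{gather}

\subsection{Riemann problems at the piston and at the strong shock}

At the piston, a state with velocity $u$ is joined to the boundary value $u_\pp$ by one $3$-wave, of strength exactly $u-u_\pp$. For the strong shock, define $\beta_1,\beta_2,\beta_3$ by
\[
\cE(\bar w_\rl)-\cE(\bar w_\rr)=\sum_i\beta_iR_i(\bar w_\rl).
\]
The next lemma plays the role of the reflection and stability conditions in \cite{HK}.

\begin{lemma}\label{lem:shock}
For $a\in B_\rl$ and $b\in B_\rr$, the equation $\RH(\Psi_2(\alpha_2)\Psi_1(\alpha_1)a,b,s)=0$ has a unique solution $(\alpha_1,\alpha_2,s)$ near $(0,0,\bar s)$, and it is $C^2$ in $(a,b)$. Moreover, there are positive numbers $\ell_0,\dots,\ell_3$ such that
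\begin{equation}\label{eq:ell}
\ell_3<\ell_1,\qquad \ell_0+\ell_1|\beta_1|+\ell_2|\beta_2|<\ell_3\beta_3,\qquad \sum_{i=1,2}\ell_i\,|\nabla_a\alpha_i\cdot r_3|<\ell_3 ,
\end{equation}
where the derivatives are taken at $(\bar w_\rl,\bar w_\rr)$ and $r_3=r_3(\bar w_\rl)$.
\end{lemma}

\begin{proof}
Let $d=\bar v_\rr-\bar v_\rl>0$ and $c=c(\bar w_\rl)$. The jump conditions give $\bar u_\pp^2=(\bar p_\rl-\bar p_\rr)d$ and $\cE_3(\bar w_\rl)-\cE_3(\bar w_\rr)=\bar p_\rl d$. Hence $\sum\beta_ir_i=(-d,\bar u_\pp,\pi)$, where
\[
\frac{\bar v_\rl\pi-\bar p_\rl d}{\gamma-1}+\bar u_\pp^2=\bar p_\rl d,\qquad\text{that is,}\qquad \bar v_\rl\pi=\big(\bar p_\rl+(\gamma-1)\bar p_\rr\big)d .
\]
So $\beta_3+\beta_1=\bar u_\pp$ and $\beta_3-\beta_1=\pi/c$ are both positive, which means $|\beta_1|<\beta_3$.

Vary the left state of the background shock by $\sum x_ir_i$ and its speed by $\xi$. The linearized jump conditions are $(\lambda_i-\bar s)x_i=\beta_i\xi$ for $i=1,2,3$. If $x_3=0$ they force $\xi=x_1=x_2=0$, so the implicit function theorem applies. If $x_3=1$ they give
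\[
|\nabla_a\alpha_1\cdot r_3|=|x_1|=\frac{|\beta_1|}{\beta_3}\cdot\frac{c-\bar s}{c+\bar s}\le\frac{|\beta_1|}{\beta_3}.
\]
Take $\ell_1=1$ and $|\beta_1|/\beta_3<\ell_3<1$, and then $\ell_0,\ell_2$ small.
\end{proof}

\subsection{The reaction rate}

On each of $B_\rl$ and $B_\rr$, the function $\phi$ is either identically zero, or smooth and bounded below by $c_0$. The two balls are a fixed distance apart, so $\phi$ is Lipschitz on their union. The reaction step of Definition \ref{def:ft} leaves $\rho$, and hence $m$, unchanged. It reads $z\mapsto z+hg(z)$, where
\[
g(z)=\omega\cdot\big(0,\,0,\,(\gamma-1)\qq/v,\,-1\big).
\]
We always take $h$ so small that $h\phi\le\frac12$.

\begin{lemma}\label{lem:react}
For $w,\hat w\in B_\rl\cup B_\rr$ and $Y,\hat Y\ge0$,
\begin{equation}\label{eq:react}
|(Y-h\omega)-(\hat Y-h\hat\omega)|+h|\omega-\hat\omega|\le|Y-\hat Y|+Ch\,(\omega+\hat\omega)\,|w-\hat w|.
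\end{equation}
\end{lemma}

\begin{proof}
By symmetry assume $\phi\ge\hat\phi$. Either $\phi=\hat\phi=0$ or $\phi\ge c_0$, and in both cases $\phi-\hat\phi\le C\phi|w-\hat w|$. Therefore
\[
\omega-\hat\omega=\hat\phi\,(Y-\hat Y)+O\big(\omega|w-\hat w|\big).
\]
Insert this in both terms on the left of \eqref{eq:react}. The coefficients of $|Y-\hat Y|$ are $1-h\hat\phi$ and $h\hat\phi$, and they add up to one.
\end{proof}

\section{Construction of the approximate solutions}

\subsection{The algorithm}\label{sec:alg}

Let $z_0\in\cD_\epsilon$ and $\|u_\pp-\bar u_\pp\|_{BV}\le\epsilon$. The initial position of the strong shock may be positive; this will be used in Section 6. For small $h\le\epsilon$, choose a step function $z^h_0\in\cD_{C\epsilon}$ with finitely many jumps and $\|z_0^h-z_0\|_{L^1}\le Ch$. We arrange that its strong shock lies in $m>0$, by setting $w_0^h=\bar w_\rl$ on $(0,h)$ if necessary. The approximation $z=z^h$ is built by alternating two steps.

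\smallskip
\textbf{At time $t_n=nh$.} If $n\ge1$, first perform the reaction step
\begin{equation}\label{eq:step}
z(t_n+)=z(t_n-)+hg_n,\qquad g_n=g(z(t_n-)).
\end{equation}
Then solve the Riemann problem at every jump of $w$, and at the piston with boundary value $u_\pp(t_n+)$. Cut each rarefaction into jumps of strength at most $h$. The resulting weak jumps are the \emph{physical fronts}. Each has a family $k$ and a strength $\alpha$, and travels with the speed $\lambda_k$ of the midpoint of its two states.

\smallskip
\textbf{For $t_n<t<t_{n+1}$.} The function $Y$ is frozen, and the strong shock $\sigma(t)$ keeps its speed. A weak front that reaches the piston or the strong shock is \emph{absorbed}: it disappears, and nothing is emitted. Collisions of weak fronts are resolved as follows, where $a$ is the leftmost state.
\begin{itemize}
\item Let a physical front $(j,\alpha')$ hit a physical front $(k,\alpha)$ from the left. If $j>k$, they cross and keep their strengths, the new states being $a$, $\Psi_k(\alpha)a$ and $\Psi_j(\alpha')\Psi_k(\alpha)a$. If $j=k$, they merge into one front from $a$ to $\Psi_k(\alpha+\alpha')a$. In both cases the last state is joined to the old rightmost state by a \emph{non-physical front}, of speed $2c(\bar w_\rl)$.
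\item If a non-physical front from $a$ to $b$ overtakes a physical front $(k,\alpha)$, they cross. The new states are $a$, $\Psi_k(\alpha)a$ and $\Psi_k(\alpha)b$.
\end{itemize}
As usual, we alter the speeds of moving fronts by arbitrarily small amounts, less than $h$, so that all collisions are binary and none occurs at a time $t_n$.

Each step contains finitely many collisions. Indeed, no physical front is created during the step, and a collision of two physical fronts lowers either their number or the number of pairs with the larger family on the left. So finitely many non-physical fronts appear, and each crosses a given physical front at most once.

The value of $c^2=\gamma p/v$ at the midpoint of a jump lies between its values at the ends. Hence adjacent rarefaction fronts of one family diverge. It follows that every merger involves a shock, and that rarefaction strengths never exceed $h$.

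\subsection{Residuals and interpolation in time}

A \emph{front function} is an $L^1$-continuous map $t\mapsto z(t)\in\cD_\delta$ of the following kind. Each bounded time interval splits into finitely many \emph{regular intervals}. On each of these, $z$ has finitely many disjoint straight fronts, and between the fronts it is constant in $m$ and affine in $t$. Its residuals are
\begin{align*}
\cR_0[z]&=|u(t,0+)-u_\pp(t)|+\sum_{\rm fronts}\Big(|\RH(w^-,w^+,\dot m)|+|\dot m\,[Y]|+[u]_+^2\Big),\\
\cR[z]&=\cR_0[z]+\|\partial_tz-g(z)\|_{L^1},
\end{align*}
where $\partial_tz$ is the derivative between the fronts. The formula for $\cR_0$ also makes sense, for almost every $t$, when $z$ jumps at the times $t_n$.

\begin{lemma}\label{lem:res}
Let $z$ take values in $\cD_{\delta/2}$, satisfy \eqref{eq:step} with $h$ small, and be piecewise constant with finitely many polygonal fronts between the times $t_n$.
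\begin{itemize}
\item[(a)] Let $U^h$ be the Eulerian form of $z$ for a polygonal piston path $\chi_\pp^h$. Then each of the quantities \eqref{eq:resE} and $|\dot\chi^h_\pp-u_\pp|+\cR_0[z]$ is at most $C(1+\TV(Y))$ times the other.
\item[(b)] Set $g_0=0$, and $\tilde z(t)=z(t)-(t_{n+1}-t)g_n$ for $t_n<t<t_{n+1}$. Then $\tilde z$ is a front function, $\tilde z(t)-z(t)=O(h)$ in $BV\cap L^1$, and
\[
\int_0^t\cR[\tilde z]\le\int_0^t\cR_0[z]+(1+t)\,O(h).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) The mass of a cell between consecutive fronts is $\rho$ times its length. So $\theta=\rho(\dot x-u)-\dot m$ has the same value at both ends of the cell. This defines a step function $\theta$, equal to $\rho(\dot\chi_\pp^h-u)$ in the first cell. At each front, for any quantities $a$ and $f$,
\begin{equation}\label{eq:theta}
\dot x\,[\rho a]-[\rho ua+f]=\dot m\,[a]-[f]+[\theta a].
\end{equation}
For $(a,f)=(1,0)$ this says $[\theta]=\dot x[\rho]-[\rho u]$. For $(a,f)=(v,-u)$ it says $[\theta v]=-\dot m[v]-[u]$. Hence either of the two residuals controls $\|\theta\|_{BV}$. Now apply \eqref{eq:theta} to $(u,p)$, $(\cE_3,pu)$ and $(Y,0)$. The bound on $\theta$ also shows that speeds bounded in one coordinate are bounded in the other.

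(b) Both one-sided limits of $\tilde z$ at $t_n$ equal $z(t_n-)$. The $g_n$ are bounded in $BV\cap L^1$. Thus $\tilde z$ is Lipschitz in time with values in $L^1$, $\tilde z-z=O(h)$, and $\cR_0[\tilde z]\le\cR_0[z]+O(h)$. For $n\ge1$ we have $\partial_t\tilde z-g(\tilde z)=g(\tilde z(t_n))-g(\tilde z(t))$, which is $O(h)$ in $L^1$. On the first step, whose length is $h$, this term is bounded in $L^1$.
\end{proof}

\section{Global existence of entropy solutions}

\subsection{The Glimm functional over one time step}

Give a physical $k$-front the weight $\ell_k$ behind the strong shock, and the weight $M$ ahead of it. Let $V$ be the weighted sum of the absolute strengths. Let $Q=\sum|\alpha\alpha'|$, summed over approaching pairs of physical fronts. These are the pairs with the larger family on the left, and the pairs of one family that include a shock. Set $\mathcal G=V+KQ$.

For the step from $t_{n-1}+$ to $t_n+$, put $\omega_n=\omega(z(t_n-))$ and define
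\begin{align*}
I_n&=\text{the sum of $|\alpha\alpha'|$ over the collisions of physical fronts},\\
J_n&=\text{the weighted sum of $|\alpha|$ over the absorbed physical fronts},\\
H_n&=h\TV(\omega_n)+|u_\pp(t_n+)-u_\pp(t_{n-1}+)|,
\end{align*}
and $\mu_n=I_n+J_n+H_n$. Since $\omega_n$ vanishes for large $m$, we have $\sup\omega_n\le\TV(\omega_n)$. Hence $h\|g_n\|_{BV}\le CH_n$.

\begin{lemma}\label{lem:glimm}
Suppose that $z$ stays in $\cD_\delta$ from $t_{n-1}+$ to $t_n+$.
\begin{itemize}
\item[(a)] The non-physical fronts, present or absorbed, have total size at most $CI_n$. The traces of $w$ at the strong shock, and the speed of that shock, stay within $C\mu_n$ of their values at $t_{n-1}+$.
\item[(b)] The absolute changes of wave strength at $t_n$, summed over all points and families before rarefactions are cut, are at most $C\mu_n$.
\item[(c)] $\mathcal G(t_n+)+c_0\mu_n\le\mathcal G(t_{n-1}+)+CH_n$.
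\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:comm}, a non-physical front is born with size $O(|\alpha\alpha'|)$. The physical fronts that it later crosses have total strength $O(\delta)$, so by \eqref{eq:cross} its size at most doubles. The traces at the strong shock change only by absorption, by the reaction step, and by the Riemann solver of Lemma \ref{lem:shock}, which is Lipschitz. This proves (a).

During the open step $V$ falls by at least $J_n$, and $Q$ falls by at least $I_n$. For mergers this uses the subadditivity of $|\alpha|$ and of $(-\alpha)_+$. It remains to count the waves produced at $t_n$.

\smallskip
\textbf{Case 1.} \emph{Away from the piston and the strong shock.} A physical front solves its own Riemann problem exactly. By (a) and \eqref{eq:kick}, the non-physical fronts and the reaction change the strengths by $O(I_n+H_n)$ in total.

\smallskip
\textbf{Case 2.} \emph{At the piston.} Only $1$-fronts are absorbed, and their strengths are jumps of $u$. So the new $3$-wave has absolute strength at most $H_n$ plus their total absolute strength.

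\smallskip
\textbf{Case 3.} \emph{At the strong shock.} The physical fronts absorbed from the left belong to the third family. Let $J^\rl$ and $J^\rr$ be the unweighted total absolute strengths absorbed from the left and from the right. At $t_{n-1}+$ the traces formed an exact shock, for which $\alpha_1=\alpha_2=0$. Since then the left trace has moved by $x\,r_3(\bar w_\rl)+O(\delta J^\rl+I_n+H_n)$, with $|x|\le J^\rl$. The right trace has moved by $O(J^\rr+H_n)$. By Lemma \ref{lem:shock}, the new waves satisfy
\[
\ell_1|\alpha_1|+\ell_2|\alpha_2|\le\Big(\sum_{i=1,2}\ell_i|\nabla_a\alpha_i\cdot r_3|+C\delta\Big)J^\rl+C(J^\rr+I_n+H_n).
\]

The three cases prove (b), so $Q$ rises at $t_n$ by at most $C\delta\mu_n$. Cutting rarefactions changes neither $V$ nor $Q$. By the first and third inequalities in \eqref{eq:ell}, for $M$ large there is $\nu\in(0,1)$ such that $V$ rises at $t_n$ by at most $(1-\nu)J_n+C(I_n+H_n)$. Thus
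\[
\mathcal G(t_n+)-\mathcal G(t_{n-1}+)\le-\nu J_n-(K-C)I_n+CH_n+CK\delta\mu_n .
\]
Taking $K$ large and then $\delta$ small gives (c).
\end{proof}

\subsection{The total effect of the reaction}

\begin{lemma}\label{lem:source}
If $z(t)\in\cD_\delta$ for $t<t_n$, then $\|Y(t_n+)\|_*+\sum_{j\le n}H_j\le C\epsilon$.
\end{lemma}

\begin{proof}
The piston terms add up to at most $\epsilon$. Under (C1) we have $\omega=0$, so assume (C2) or (C3). Note that $0\le Y\le Y_0^h$ pointwise. Let $y_j$ be the sum of the two traces of $Y(t_j-)$ at $\sigma(t_j)$. Apply Lemma \ref{lem:react} to the two sides of each jump of $z(t_j-)$, and add:
\[
\TV(Y(t_j+))+h\TV(\omega_j)\le\TV(Y(t_{j-1}+))+Ch\delta\sup\omega_j+Chy_j .
\]
Since $\sup\omega_j\le\TV(\omega_j)$, the term with $\delta$ is absorbed on the left. Summing over $j$ gives
\[
\TV(Y(t_n+))+\frac h2\sum_{j\le n}\TV(\omega_j)\le\TV(Y_0^h)+C\sum_{j\le n}hy_j .
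\]
Under (C2) the gas burns everywhere, so $y_j\le2(1-c_0h)^{j-1}\sup Y_0^h$. Hence $\sum hy_j\le C\epsilon$.

Under (C3) we use $\dot\sigma\ge\bar s/2$. The open intervals $\mathcal I_j$ of length $\bar sh/2$ centred at $\sigma(t_j)$ are disjoint subsets of $\R_+$, and
\[
hy_j\le2h\sup_{\mathcal I_j}Y_0^h\le C\int_{\mathcal I_j}Y_0^h\,dm+2h\TV(Y_0^h;\mathcal I_j).
\]
Again $\sum hy_j\le C\epsilon$.
\end{proof}

\begin{proposition}\label{prop:bv}
For small $\epsilon$, the approximation $z^h$ is defined for all time and takes values in $\cD_{C\epsilon}$. With $\tilde z^h$ as in Lemma \ref{lem:res},
\begin{gather}
\sup_tV(t)+\sum_n\mu_n+\int_0^\infty\|\omega(\tilde z^h)\|_{L^\infty}\,dt\le C\epsilon,\label{eq:sum}\\
\int_0^t\big(\cR_0[z^h]+\cR[\tilde z^h]\big)\le(1+t)\,O(h).\label{eq:cons}
\end{gather}
\end{proposition}

\begin{proof}
We show by induction that
\[
\mathcal G(t_n+)+\sum_{j\le n}\mu_j+\|Y(t_n+)\|_*\le C_1\epsilon
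\]
for a suitable $C_1\ge1$. This is clear for $n=0$. Assume it up to $n-1$. By Lemma \ref{lem:glimm}(a), the traces at the strong shock are within $CC_1\epsilon$ of the background, so $z(t_{n-1}+)\in\cD_{CC_1\epsilon}$.

As long as $z$ stays in $\cD_\delta$ during the next step, $I_n+J_n\le C\mathcal G(t_{n-1}+)$ and $H_n\le CC_1\epsilon$. So it stays in $\cD_{CC_1\epsilon}$, and for small $\epsilon$ it cannot leave $\cD_\delta$. Now sum Lemma \ref{lem:glimm}(c) over the first $n$ steps and use Lemma \ref{lem:source}. This gives the claim for $n$ with a constant independent of $C_1$, which closes the induction.

For $t_{n-1}<t<t_n$ we have $\tilde Y^h(t)\le2Y^h(t_n-)$, and the region where $\phi>0$ does not shrink in time. Hence $\omega(\tilde z^h(t))\le C\omega_n$, which completes \eqref{eq:sum}.

Finally, weak shocks and contacts satisfy the jump conditions up to the change of speed, and the jumps of $Y$ do not move. A rarefaction front contributes $O(\alpha^2)$ to $\cR_0$, and $\alpha\le h$. With Lemma \ref{lem:glimm}(a), we get on the $n$th step
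\[
\cR_0[z^h]\le C(h+\mu_n)+|u_\pp(t)-u_\pp(t_{n-1}+)|.
\]
Each step has length $h$. So \eqref{eq:cons} follows from \eqref{eq:sum} and Lemma \ref{lem:res}(b).
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
The functions $\tilde z^h$ are bounded in $BV$ and uniformly Lipschitz in time with values in $L^1$. By Helly's theorem a subsequence converges in $L^1_{\rm loc}$, locally uniformly in time, to some $z$ with $z(0)=z_0$ and $z(t)\in\cD_{C\epsilon}$. We may assume that the shock paths converge locally uniformly to a curve $\sigma$. It satisfies $\sigma(0)=0$ and $\dot\sigma\ge\bar s/2$.

The function $\tilde z^h$ satisfies the equations in \eqref{eq:lag} up to measures of mass $C\int\cR[\tilde z^h]$, and $\omega$ is continuous on $(B_\rl\cup B_\rr)\times[0,1]$. So $z$ solves these equations. The boundary condition follows by passing to the limit in $\partial_tv=\partial_mu$ with test functions that need not vanish at $m=0$.

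For the entropy inequality, note that $\nabla S\cdot g=\qq\omega/T$, and that a front contributes $-\dot m[S]$ to $\partial_tS$. In $z^h$ this contribution is nonnegative for weak shocks. It is positive for the strong shock, which is close to the background one, and zero for contacts and rarefactions. On the $n$th step, the non-physical fronts and the interpolation contribute $O(\mu_n)+O(h)$. The time integral of this error tends to zero on bounded intervals. Thus $z$ satisfies \eqref{eq:lag}, and gives an entropy solution $U$ with $\cN(U(t))\le C\epsilon$ and strong shock $\chi_\rs(t)=X(t,\sigma(t))$.

Let $U^h$ be the Eulerian form of $z^h$, with $\dot\chi^h_\pp=u_\pp(t_{n-1}+)$ on the $n$th step. Its strong shock $\chi_\rs^h$ converges to $\chi_\rs$. In the notation of Lemma \ref{lem:res},
\[
\dot\chi_\rs^h=u+v(\dot\sigma^h+\theta),
\]
with the values taken just behind the shock. Let $s^h$ be the step function equal, on each step, to the initial value of $u+v\dot\sigma^h$. Lemma \ref{lem:glimm}(a), \eqref{eq:sum} and \eqref{eq:cons} give $\|s^h-\bar s_{\rm b}\|_{BV(\R_+)}\le C\epsilon$ and $\dot\chi^h_\rs-s^h\to0$ in $L^1_{\rm loc}$. Lower semicontinuity now gives \eqref{eq:bound}.
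\end{proof}

\section{$L^1$-stability of the entropy solutions}

\subsection{The weighted Lyapunov functional}

A front function is \emph{labelled} if each front other than the strong shock carries a family $k$ and a number $\alpha$. The labels are constant on regular intervals, and $\sum|\alpha|\le\delta$. We set
\[
\cR^*[z]=\cR[z]+\sum_{\text{weak fronts}}\big|[w]-\alpha r_k\big|,
\]
where $r_k$, and $\lambda_k$ below, are taken at the midpoint of the jump. Let $d$ be the contribution of one weak front to $\cR^*$. Since $\RH=(D\cF-\dot mD\cE)[w]$ at the midpoint, and $r_1,r_3$ have velocity component $1$,
\begin{equation}\label{eq:d}
|\alpha|\,|\dot m-\lambda_k|=O(d),\qquad\text{and}\qquad\alpha_+^2=O(d)\ \text{ if }k\ne2 .
\end{equation}
In this section, constants multiplying $d$ or a residual may depend on all the parameters and on a bound for the front speeds.

In $\tilde z^h$ the physical fronts keep their family and strength, and all other weak fronts get $\alpha=0$. The new sum is then $O(\mu_n)+O(h)$ on the $n$th step. So \eqref{eq:cons} holds for $\cR^*[\tilde z^h]$ as well.

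Let $z,\hat z$ be labelled front functions, with piston speeds $u_\pp,\hat u_\pp$ within $\delta$ of $\bar u_\pp$. Write $\cR=\cR^*[z]+\cR^*[\hat z]$. The interval between their strong shocks is the \emph{gap}. Outside the gap, let $q_i=q_i(w,\hat w)$ as in \eqref{eq:q}, and evaluate $\lambda_i$ at $(w+\hat w)/2$. For $i=1,2,3$, let $A_i(m)$ be the sum of $|\alpha|$ over the following weak fronts:
\begin{itemize}
\item the fronts of either function with $k>i$ to the left of $m$, or with $k<i$ to the right of $m$;
\item if $q_i(m)\ge0$, the $i$-fronts of $\hat z$ to the left of $m$ and those of $z$ to the right of $m$;
\item if $q_i(m)<0$, the $i$-fronts of $z$ to the left of $m$ and those of $\hat z$ to the right of $m$.
\end{itemize}
Set $W_i=\ell_i+\kappa A_i$ to the left of the gap, and $W_i=M+\kappa A_i$ to its right.

Call a weak front \emph{fast} if it is a $3$-front behind its own strong shock, and \emph{slow} otherwise. Let $A_0(m)$ be the sum of $|\alpha|$ over the fast fronts to the left of $m$ and the slow fronts to its right. Set $W_0=\ell_0+\kappa A_0$. Finally, define
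\[
\varphi=\begin{cases}\sum_{i=1}^3W_i|q_i|&\text{outside the gap},\\ W_0&\text{in the gap},\end{cases}
\qquad
\Phi=\int_0^\infty\varphi\,dm+\Lambda\|Y-\hat Y\|_{L^1},
\]
where $\Lambda$ is a large constant. We require $\kappa\delta\le1$, so the weights are bounded above and below independently of $\kappa$. In the gap $|w-\hat w|$ is comparable to $1$. Hence $\Phi$ is comparable to $\|z-\hat z\|_{L^1}$.

The functional is symmetric in $z$ and $\hat z$. Although $W_i$ depends on the sign of $q_i$, the product $W_i|q_i|$ is a Lipschitz function of $q_i$.

\subsection{Local estimates}

Fix a time in a common regular interval at which no fronts cross. Fronts of $z$ and $\hat z$ that run together are treated as consecutive fronts at distance zero. Outside the gap put $\psi=\sum_iW_i|q_i|\lambda_i$.

\begin{lemma}[Weak fronts]\label{lem:weak}
At each weak front outside the gap, $[\psi-\dot m\varphi]\le O(d)$.
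\end{lemma}

\begin{proof}
By symmetry let the front belong to $\hat z$. Let it have label $(k,\alpha)$ and states $b^\pm$, and let $a$ be the value of $w$ there.

The map $b\mapsto b^-+\alpha r_k(\frac{b^-+b}2)$ is a contraction, and its fixed point is within $2d$ of $b^+$. Replacing $b^+$ by this point changes $[\psi-\dot m\varphi]$ by $O(d)$. After this, $[\varphi]=O(|\alpha|)$. So by \eqref{eq:d} we may also replace $\dot m$ by $s=\lambda_k(\frac{b^-+b^+}2)$, at the cost $O(d)$. We may thus assume $\RH(b^-,b^+,s)=0$ and $\alpha\ne0$.

Superscripts $\pm$ now refer to the pairs $(a,b^\pm)$. Put
\[
f_i^\pm=(\lambda_i^\pm-s)q_i^\pm,\qquad e_i=\big[W_i|q_i|(\lambda_i-s)\big],\qquad D=\sum_{i\ne k}\big(|q_i^+|+|q_i^-|\big).
\]
Put also $P=|q_k^+q_k^-|$ if $k\ne2$, and $P=0$ if $k=2$. We must bound $\sum_ie_i$.

If $k=2$, then $f_k^\pm=0$. If $k\ne2$, the points at which $\lambda_k^\pm$ and $s$ are evaluated differ by $(a-b^\mp)/2$. The mean value theorem and $\nabla\lambda_k\cdot r_k>0$ then give
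\begin{equation}\label{eq:gnl}
\lambda_k^\pm-s=-\eta^\pm q_k^\mp+O(D),\qquad c_0\le\eta^\pm\le C.
\end{equation}
In either case $|f^\pm|\le C(D+P)$. By \eqref{eq:roe},
\[
\sum_if_i^+R_i^+-\sum_if_i^-R_i^-=\RH(a,b^+,s)-\RH(a,b^-,s)=0 .
\]
Since $R_i^+-R_i^-=O(|\alpha|)$, it follows that
\begin{equation}\label{eq:flux}
|f^+-f^-|\le C|\alpha|(D+P).
\end{equation}

For $i\ne k$ we have $e_i=\sgn(i-k)\big[W_i|f_i|\big]$ and $[W_i]=-\sgn(i-k)\,\kappa|\alpha|$. Moreover $|f_i^\pm|\ge c_0|q_i^\pm|$. Hence \eqref{eq:flux} yields
\begin{equation}\label{eq:off}
\sum_{i\ne k}e_i\le-c_0\kappa|\alpha|D+C|\alpha|(D+P).
\end{equation}
If $k=2$, then $e_k=P=0$, and we are done for large $\kappa$. Let $k\ne2$.

\smallskip
\textbf{Case 1.} $q_k^+q_k^->0$. Here $[W_k]=\kappa|\alpha|\sgn q_k^\pm$. By \eqref{eq:flux} and \eqref{eq:gnl},
\[
e_k\le\kappa|\alpha|f_k^-+C|\alpha|(D+P)\le\kappa|\alpha|(-c_0P+C\delta D)+C|\alpha|(D+P).
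\]
Adding \eqref{eq:off} gives $\sum e_i\le0$, for $\kappa$ large and $\kappa\delta\le1$.

\smallskip
\textbf{Case 2.} $q_k^+q_k^-\le0$. By \eqref{eq:q}, $q_k^+-q_k^-=\alpha(1+O(\delta))$, so $|q_k^\pm|\le2|\alpha|$. By \eqref{eq:gnl},
\[
e_k=-W_k^+\eta^+|q_k^+|\,q_k^-+W_k^-\eta^-|q_k^-|\,q_k^++O(|\alpha|D).
\]
If $\alpha<0$, then $q_k^+\le0\le q_k^-$, and $e_k\le-c_0P+C|\alpha|D$. Adding \eqref{eq:off} gives $\sum e_i\le0$, since $|\alpha|\le\delta$. If $\alpha>0$, the same addition gives $\sum e_i\le CP\le C\alpha^2$, which is $O(d)$ by \eqref{eq:d}.
\end{proof}

\begin{lemma}[Strong shocks]\label{lem:gap}
Suppose that $\sigma\le\hat\sigma$ and $\cR\le\delta$. Let $s,\hat s$ be the speeds of $\sigma,\hat\sigma$. Then
\[
\mathcal B:=-(\psi-s\varphi)(\sigma-)+\frac d{dt}\int_\sigma^{\hat\sigma}W_0\,dm+(\psi-\hat s\varphi)(\hat\sigma+)\le O(\cR).
\]
\end{lemma}

\begin{proof}
Since $\cR\le\delta$, the first jump condition gives $s,\hat s=\bar s+O(\delta)$. Put $\xi=\hat s-s$. Let $a,\hat a$ be the values of $w,\hat w$ at $\sigma-$, and $b,\hat b$ their values at $\hat\sigma+$. Let $\Gamma$ be the sum of $|\alpha|$ over the weak fronts in the gap.

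Both $\RH(a,b,s)$ and $\RH(\hat a,\hat b,\hat s)$ are $O(\Gamma)+O(\cR)$. Subtracting one from the other gives
\[
\RH(a,\hat a,s)=\xi\big(\cE(\hat a)-\cE(\hat b)\big)+O(|b-\hat b|+\Gamma)+O(\cR).
\]
By \eqref{eq:roe}, this means that at $\sigma-$
\[
(\lambda_i-s)q_i=\beta_i\xi+O(\delta|\xi|+|b-\hat b|+\Gamma)+O(\cR).
\]
There $\lambda_1<\lambda_2<s<\lambda_3$. So the first term of $\mathcal B$ is at most
\[
\big(\ell_1|\beta_1|+\ell_2|\beta_2|-\ell_3\beta_3+C\kappa\delta\big)|\xi|+C\big(|b-\hat b|+\Gamma\big)+O(\cR),
\]
with $C$ independent of $M$ and $\kappa$.

The weight $W_0$ jumps by $\kappa|\alpha|$ at a fast front and by $-\kappa|\alpha|$ at a slow one. By \eqref{eq:d} and the Lax inequalities, the second term is
\[
W_0(\hat\sigma-)\,\xi+\sum_{\rm gap}[W_0](s-\dot m)\le(\ell_0+C\kappa\delta)|\xi|-c_0\kappa\Gamma+O(\cR).
\]
At $\hat\sigma+$ all $\lambda_i$ are below $\hat s-c_0$, so the third term is at most $-c_0M|b-\hat b|$.

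Add the three bounds. Large $M$ and $\kappa$ absorb the terms in $|b-\hat b|$ and $\Gamma$. For small $\delta$, the coefficient of $|\xi|$ is negative by the second inequality in \eqref{eq:ell}.
\end{proof}

\subsection{The comparison estimate}

\begin{lemma}\label{lem:diff}
On a common regular interval $\Phi$ is Lipschitz, and almost everywhere
\begin{equation}\label{eq:diff}
\dot\Phi\le C\|\omega+\hat\omega\|_{L^\infty}\Phi+C|u_\pp-\hat u_\pp|+O(\cR).
\end{equation}
\end{lemma}

\begin{proof}
The labels are fixed, and the fronts and states move linearly, so $\Phi$ is Lipschitz. We first show that
\begin{equation}\label{eq:fronts}
\frac d{dt}\int\varphi\,dm-\int\partial_t\varphi\,dm\le C|u_\pp-\hat u_\pp|+O(\cR),
\end{equation}
where $\partial_t\varphi$ is the derivative between the fronts. The left side is bounded, so we may assume $\cR\le\delta$. The boundary terms of $\cR$ then force $\sigma,\hat\sigma>0$. By symmetry let $\sigma\le\hat\sigma$. Since $\psi$ is a step function that vanishes for large $m$, the left side equals
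\[
\psi(0+)+\sum_{\text{outside the gap}}[\psi-\dot m\varphi]+\mathcal B .
\]
At the piston $W_3\le W_1$, by \eqref{eq:ell} and the smallness of $\kappa\delta$. As $\lambda_2=0$,
\[
\psi(0+)=c\,\big(W_3|q_3|-W_1|q_1|\big)\le c\,W_3|q_1+q_3|=c\,W_3|u-\hat u|\le C|u_\pp-\hat u_\pp|+O(\cR).
\]
Lemmas \ref{lem:weak} and \ref{lem:gap} now give \eqref{eq:fronts}.

In the gap $\partial_t\varphi=0$. Outside it, differentiating \eqref{eq:q} gives
\[
|\partial_t\varphi|\le C|\partial_tw-\partial_t\hat w|+C\big(|\partial_tw|+|\partial_t\hat w|\big)|w-\hat w|.
\]
Replace $\partial_tz$ and $\partial_t\hat z$ by $g(z)$ and $g(\hat z)$, at the cost $O(\cR)$. This yields
\[
\int\partial_t\varphi\,dm\le C\|\omega-\hat\omega\|_{L^1}+C\|\omega+\hat\omega\|_{L^\infty}\|w-\hat w\|_{L^1}+O(\cR).
\]
On the other hand, differentiating \eqref{eq:react} at $h=0+$ and integrating over $m>0$ gives
\[
\frac d{dt}\|Y-\hat Y\|_{L^1}\le-\|\omega-\hat\omega\|_{L^1}+C\|\omega+\hat\omega\|_{L^\infty}\|w-\hat w\|_{L^1}+O(\cR).
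\]
Here moving jumps of $Y$ are covered by the terms $|\dot m[Y]|$ of the residual. For large $\Lambda$ the term $\|\omega-\hat\omega\|_{L^1}$ drops out, and \eqref{eq:diff} follows.
\end{proof}

\begin{proposition}\label{prop:comp}
Let $z$ be an interpolated approximation $\tilde z^h$ from Proposition \ref{prop:bv}, started at any time not later than $\tau$. Let $\hat z$ be either another such approximation, with its own data, starting time and time step, or a labelled front function for which $(\tau,t)$ is a regular interval of length at most $1$. Then
\[
\|z(t)-\hat z(t)\|_{L^1}\le C\Big(\|z(\tau)-\hat z(\tau)\|_{L^1}+\|u_\pp-\hat u_\pp\|_{L^1(\tau,t)}\Big)+\int_\tau^tO(\cR).
\]
\end{proposition}

\begin{proof}
Both functions are continuous in $L^1$, so $\Phi$ can jump only through the sums $A_0,\dots,A_3$. Crossings, mergers and absorptions do not increase these sums. At a time $t_n$ of one approximation they rise by at most $C\mu_n$, by Lemma \ref{lem:glimm}(b). So $\Phi$ is multiplied there by at most $1+C\mu_n$. By \eqref{eq:sum}, the product of all these factors is bounded, and so is $\int_\tau^t\|\omega+\hat\omega\|_{L^\infty}$. Apply Gronwall's lemma to \eqref{eq:diff}.
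\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Apply Proposition \ref{prop:comp} to two approximations of the same data. By \eqref{eq:cons}, which holds also for $\cR^*$, the whole family $\tilde z^h$ is Cauchy in $L^1$, uniformly on bounded time intervals. Its limit does not depend on the choices made in the algorithm.

Next apply the proposition to different data and let the time steps tend to zero. Any two limits, started at times not later than $\tau$, satisfy
\begin{equation}\label{eq:stabL}
\|z(t)-\hat z(t)\|_{L^1}\le C\Big(\|z(\tau)-\hat z(\tau)\|_{L^1}+\|u_\pp-\hat u_\pp\|_{L^1(\tau,t)}\Big).
\end{equation}
Add the inequality $|\chi_\pp-\hat\chi_\pp|(t)\le|\chi_\pp-\hat\chi_\pp|(\tau)+\|u_\pp-\hat u_\pp\|_{L^1(\tau,t)}$, and use Lemma \ref{lem:metric} at the times $t$ and $\tau$. This gives \eqref{eq:stab}. The dependence of $L$ is as stated, because $\TV(Y(t))\le C\epsilon$ under (C2) and (C3), while $\TV(Y(t))=\TV(Y_0)$ under (C1).
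\end{proof}

\section{Uniqueness of the limit solution}

Fix $\epsilon_2$, much smaller than $\delta$, such that Sections 3--5 apply to all $z_0\in\cD_{\epsilon_2}$ and $\|u_\pp-\bar u_\pp\|_{BV}\le\epsilon_2$. The next estimate assumes nothing about the way in which collisions are resolved. It is a form of Bressan's error formula \cite[Theorem 2.9]{Bressan}. A similar residual, with the same choice of the nearest family, appears in \cite[Lemma 3.2]{ZLH}.

\begin{proposition}\label{prop:error}
Let $z$ be the limit solution for such data, and let $\hat z$ be any front function with values in $\cD_{\epsilon_2}$. Then
\[
\|z(t)-\hat z(t)\|_{L^1}\le C\Big(\|z(0)-\hat z(0)\|_{L^1}+\int_0^t\cR[\hat z]\Big).
\]
Here the residual refers to the piston speed of $z$, and $C$ may depend on a bound for the front speeds of $\hat z$.
\end{proposition}

\begin{proof}
Take a partition $0=\tau_0<\dots<\tau_N=t$ into regular intervals of length at most $\eta\le1$. At the middle of each interval, label the weak fronts as follows. Write $[\hat w]=\sum q_ir_i$ as in \eqref{eq:q}, let $\lambda_k$ be the eigenvalue nearest to $\dot m$, and put $\alpha=q_k$. Then $\sum|\alpha|\le C\epsilon_2\le\delta$.

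By \eqref{eq:roe}, $|q_i|\le C|\RH|$ for $i\ne k$ at that time. The states are affine in time, so $\cR^*[\hat z]\le C\cR[\hat z]+C'\eta$ throughout, where $C'$ depends on $\hat z$ but not on the partition.

Let $z_j$ be the limit solution started from $\hat z(\tau_j)$ at time $\tau_j$, with piston speed $u_\pp$. By \eqref{eq:stabL}, and then by Proposition \ref{prop:comp} with $h\to0$,
\[
\|z_j(t)-z_{j+1}(t)\|_{L^1}\le C\|z_j(\tau_{j+1})-\hat z(\tau_{j+1})\|_{L^1}\le C\int_{\tau_j}^{\tau_{j+1}}\cR^*[\hat z].
\]
Sum over $j$, noting that $z_N(t)=\hat z(t)$. Compare $z$ with the solution started from $\hat z(0)$ by \eqref{eq:stabL}, and let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Choose $\epsilon_1$ so that profiles of size at most $\epsilon_1$ lie in $\cD_{\epsilon_2/2}$ in the mass coordinate. Then choose $\epsilon_0$ so small that, for data satisfying \eqref{eq:small}, the approximations of Section \ref{sec:alg} have size at most $\epsilon_1$. By \eqref{eq:cons} and Lemmas \ref{lem:metric} and \ref{lem:res}(a), their Eulerian forms satisfy Definition \ref{def:ft}.

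Conversely, let $U^h$ be any family as in that definition, and let $z^h$ be its form in the mass coordinate. By Lemma \ref{lem:res}, on each bounded time interval $\tilde z^h$ is a front function with values in $\cD_{\epsilon_2}$ for small $h$, and $\int\cR[\tilde z^h]\to0$. Its initial values converge by Lemma \ref{lem:metric}. Proposition \ref{prop:error} shows that $\tilde z^h$, and hence $z^h$, converges to $z$ in $L^1$, uniformly on that interval. Since $\chi_\pp^h\to\chi_\pp$ uniformly there, Lemma \ref{lem:metric} gives $U^h\to U$.
\end{proof}

\end{document}
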